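# A short proof of the semicontinuity of the Aubry set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard proved that limit points of Aubry sets of time-periodic Tonelli Lagrangians are chain recurrent, and deduced that the Aubry set is upper semicontinuous under his coincidence hypothesis. We give a short proof of the full theorem. The Peierls barrier adds up the calibration defects along a loop, and we take their maximum instead. The resulting function vanishes on the Aubry set, depends in a 1-Lipschitz way on the defect, and vanishes only at chain recurrent points.

## 1. Statement and context

### Setting

Let $M$ be a closed connected Riemannian manifold, let $\mathbb T=\mathbb R/\mathbb Z$, and let $\pi:\mathbb T\times TM\to\mathbb T\times M$ be the projection. Finite products carry the maximum distance, and $\|\cdot\|$ is the supremum norm.

A *Tonelli Lagrangian* is a $C^2$ function $L(t,q,v)$ on $\mathbb T\times TM$ that is superlinear in $v$, satisfies $\partial_v^2L>0$, and has a complete Euler–Lagrange flow.

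We use the following basic definitions and facts [2, 5, 10, 11]. Each concerns a single Lagrangian, and none involves chain recurrence.

**(F1) Action.** For $s<t$, the minimum $A_L(s,q;t,r)$ of $\int_s^tL(\sigma,\gamma,\dot\gamma)\,d\sigma$ over absolutely continuous curves from $q$ to $r$ is attained, and is continuous in $(s,q,t,r)$. Minimizers are $C^2$ and solve the Euler–Lagrange equation. The Legendre transform $(t,q,v)\mapsto(t,q,\partial_vL)$ is a homeomorphism onto $\mathbb T\times T^*M$. There is a unique constant $\alpha(L)$ such that
$$a_L(s,q;t,r):=A_L(s,q;t,r)+(t-s)\alpha(L)$$
is bounded on $\{t-s\ge1\}$.

**(F2) Weak KAM solutions** exist. They are the continuous functions $u:\mathbb T\times M\to\mathbb R$ such that, for all $s<t$ and all $r$,
$$u(t,r)=\min_{q\in M}\,\big[u(s,q)+a_L(s,q;t,r)\big].\tag{1}$$
It suffices to check this for $t-s\ge1$. Indeed, writing (1) as $u_t=T_s^tu_s$, we then have $T_s^tu_s=T_s^tT_{s-1}^su_{s-1}=T_{s-1}^tu_{s-1}=u_t$ for all $s<t$.

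**(F3) Calibrated curves.** By (1), every absolutely continuous curve satisfies
$$u(t,\gamma(t))-u(s,\gamma(s))\le\int_s^t\big(L(\sigma,\gamma,\dot\gamma)+\alpha(L)\big)\,d\sigma.\tag{2}$$
A curve $\gamma:\mathbb R\to M$ is *calibrated* if equality holds for all $s<t$. It is then a minimizer. The points $(t,\gamma(t),\dot\gamma(t))$ of calibrated curves form a compact invariant set $\tilde{\mathcal I}(L,u)$. The map $\pi$ sends it homeomorphically onto its image $\mathcal I(L,u)$, which carries the conjugated flow $\varphi$.

**(F4) Aubry and Mañé sets.** These are $\tilde{\mathcal A}(L)=\bigcap_u\tilde{\mathcal I}(L,u)$ and $\tilde{\mathcal N}(L)=\bigcup_u\tilde{\mathcal I}(L,u)$, where $u$ ranges over the weak KAM solutions. The *Peierls barrier* is
$$h_L\big((s,q),(t,r)\big)=\liminf_{\mathbb N\ni n\to\infty}a_L(s,q;t+n,r).$$
The projected Aubry set $\mathcal A(L)=\pi\tilde{\mathcal A}(L)$ equals $\{x:h_L(x,x)=0\}$.

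For a flow $\varphi$ on a compact metric space $X$, an *$(\varepsilon,T)$-chain* from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$ in $X$, with $n\ge1$, such that $d(\varphi^{T_j}x_j,x_{j+1})\le\varepsilon$ for some times $T_j\ge T$. Write $x\,\mathfrak C\,y$ if such chains exist for all $\varepsilon,T>0$. The point $x$ is *chain recurrent in $X$* if $x\,\mathfrak C\,x$. This notion is invariant under conjugacy.

The Lagrangian $L$ satisfies the *coincidence hypothesis* if, for every weak KAM solution $u$ and all $x,y\in\mathcal I(L,u)$,
$$x\,\mathfrak C\,y\ \text{ in }\mathcal I(L,u)\iff u(y)-u(x)=h_L(x,y).$$

As in [3], for Tonelli Lagrangians we write $L_k\to L$ if the convergence is uniform on compact sets and the family $(L_k)$ is *uniform*. This means that there are superlinear functions $l_0,l_1$, an increasing function $K$ and a finite atlas such that, for all $k$ and $\rho$:

1. $l_0(|v|)\le L_k(t,q,v)\le l_1(|v|)$;
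2. for times in $[-1,1]$, the flow of $L_k$ maps $\{|v|\le\rho\}$ into $\{|v|\le K(\rho)\}$;
3. in the charts of the atlas, $|d^2L_k|\le K(\rho)$ on $\{|v|\le\rho\}$.

We call these conditions (U1)–(U3).

**Theorem** (Bernard [3, Theorem 1]). *Let $L_k\to L$.*

**(a)** *Every accumulation point of a sequence $z_k\in\tilde{\mathcal A}(L_k)$ is chain recurrent in $\tilde{\mathcal I}(L,u)$ for some weak KAM solution $u$ of $L$, and hence in $\tilde{\mathcal N}(L)$. If $\tilde{\mathcal A}(L_k)$ has a Hausdorff limit, one $u$ serves for all points of the limit.*

**(b)** *If $L$ satisfies the coincidence hypothesis, then every neighborhood of $\tilde{\mathcal A}(L)$ in $\mathbb T\times TM$ contains $\tilde{\mathcal A}(L_k)$ for all large $k$.*

### Previous work

Mañé [9] stated the chain recurrence of the Aubry set; see [5] for a proof. Mather [12] showed that semicontinuity can fail. He announced that it holds when the quotient Aubry set has zero one-dimensional Hausdorff measure. Bernard [3], building on Fathi, Figalli and Rifford [6], proved the theorem above. He showed separately that Mather's condition implies the coincidence hypothesis.

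Bernard's proof is the only proof of the full statement that I know. Kaloshin and Zhang [7, §6.2], [8, §7.1] use his framework in other limiting regimes. Camilli and Mendico [4, §5.1] prove an analogue of (b) for time discretizations, assuming finitely many static classes. They use circuits of small total calibration defect, a strict subsolution and Bernard's level-separation argument.

### What is new

The contribution is the proof. Besides routine compactness, the proof in [3] has the following steps (arXiv numbering).

- It constructs chains for each $L_k$ (Proposition 1).
- It introduces semiflows on sets of backward calibrated curves, and shows that they accumulate on the corresponding semiflow of $L$ (Lemma 8).
- It shows that chain relations survive such accumulation (Lemmas 15 and 16).
- It moves the limiting chains into the maximal invariant set (Lemma 18).

We replace these steps by three elementary properties of one real function $b$. Recurrence is transferred from $L_k$ to $L$ by the fact that a maximum is 1-Lipschitz in the supremum norm. Chains are constructed once, for $L$, directly inside $\mathcal I(L,u)$. We need neither semiflows, nor Mañé's theorem, nor any result of Conley theory. The routine compactness is common to both proofs. It is partly quoted from [2] in [3], and we prove it in Lemma 4.

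Minimizing the largest jump of a chain is the idea of Pageault's Conley barrier [13]; see also Akin and Wiseman [1]. Here we apply it to the calibration defect rather than to the jumps of a given dynamical system. The observation that almost calibrated curves stay near calibrated ones already underlies [3, Proposition 1].

## 2. The maximum barrier

Fix a Tonelli Lagrangian $L$ and a weak KAM solution $u$. The *defect* of a unit step is
$$e(t,q,r)=a_L(t,q;t+1,r)+u(t,q)-u(t,r).$$
It is continuous on $\mathbb T\times M\times M$, and nonnegative by (1). A *loop at $q$* is a periodic sequence $\xi\in M^{\mathbb Z}$, of any period, with $\xi_0=q$. Define
$$b(t,q)=\inf_{\xi\text{ loop at }q}\ \max_{i\in\mathbb Z}\ e(t,\xi_i,\xi_{i+1})\ \ge 0.$$

**Lemma 1.** *The function $b$ vanishes on $\mathcal A(L)$.*

*Proof.* Sample a minimizer from $(t,q)$ to $(t+n,q)$ at the times $t+i$, and repeat periodically. This gives a loop $\xi$ at $q$. Since $e\ge0$ and the terms in $u$ telescope,
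$$b(t,q)\le\sum_{i=0}^{n-1}e(t,\xi_i,\xi_{i+1})=a_L(t,q;t+n,q).$$
Hence $b(x)\le h_L(x,x)$ for every $x$, and (F4) applies. ∎

**Lemma 2.** *The function $b$ is continuous. If $e'$ and $b'$ come from another pair $(L',u')$, then $\|b-b'\|\le\|e-e'\|$.*

*Proof.* Changing every term by at most $\eta$ changes an infimum of maxima by at most $\eta$. This gives the inequality.

For continuity, let $x=(t,q)$ and $x'=(t',q')$, and let $\omega$ be a modulus of continuity of $e$. A loop at $q$ of period $n$ becomes a loop at $q'$ when each $\xi_{jn}$ is replaced by $q'$. Doing this, and replacing $t$ by $t'$, changes every term by at most $\omega(d(x,x'))$. By symmetry, $|b(x)-b(x')|\le\omega(d(x,x'))$. ∎

This is the reason for taking a maximum. With a sum, the error $\|e-e'\|$ would be multiplied by the period of the loop, which is unbounded.

**Lemma 3.** *If $b(x)=0$, then $x$ belongs to $\mathcal I:=\mathcal I(L,u)$ and is chain recurrent in $\mathcal I$.*

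*Proof.* Write $x=(t,q)$. For $\delta\ge0$ put
$$S_\delta=\{\xi\in M^{\mathbb Z}: e(t,\xi_i,\xi_{i+1})\le\delta\text{ for all }i\}.$$
These sets are shift invariant and compact in the product topology, and they decrease to $S_0$ as $\delta\downarrow0$. By hypothesis, every $S_\delta$ with $\delta>0$ contains a loop at $q$.

Given $\xi\in S_0$, join $\xi_i$ to $\xi_{i+1}$ by a minimizer on $[t+i,t+i+1]$, for each $i$. Equality holds in (2) on these intervals. The difference between the two sides of (2) is nonnegative and additive in the interval, so the whole curve is calibrated. Thus
$$(t,\xi_i)\in\mathcal I\quad\text{and}\quad\varphi^i(t,\xi_0)=(t,\xi_i)\qquad(\xi\in S_0,\ i\in\mathbb Z).\tag{3}$$
By compactness, $S_0$ contains a sequence with $\xi_0=q$. Hence $x\in\mathcal I$.

For each $r\in M$, choose a point $P(r)\in\mathcal I$ nearest to $(t,r)$. If $(t,r)\in\mathcal I$, then $P(r)=(t,r)$, and $P$ is continuous at $r$ because $d(P(r'),P(r))\le2d(r',r)$.

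Fix $\varepsilon>0$ and an integer $T\ge1$. By (3), the function
$$F(\xi)=d\big(\varphi^TP(\xi_0),\,P(\xi_T)\big)$$
vanishes and is continuous at every point of $S_0$. So $F<\varepsilon$ on an open neighborhood of $S_0$ in $M^{\mathbb Z}$. By compactness, this neighborhood contains some $S_\delta$ with $\delta>0$.

Take a loop $\xi\in S_\delta$ at $q$, of period $n$. Since $F<\varepsilon$ on all its shifts,
$$x=P(\xi_0),\ P(\xi_T),\ P(\xi_{2T}),\ \dots,\ P(\xi_{nT})=x$$
is an $(\varepsilon,T)$-chain in $\mathcal I$. ∎

## 3. Routine compactness

**Lemma 4.** *Let $L_k\to L$, and let $u_k$ be weak KAM solutions of $L_k$, normalized by $\min u_k(0,\cdot)=0$.*

**(i)** *There is $R$ such that all minimizers of $L$ and of the $L_k$, on intervals of length at least $1$, have speed at most $R$. With $\varepsilon_k=\max_{|v|\le R}|L_k-L|\to0$, we have*
$$|a_{L_k}-a_L|(s,q;t,r)\le2\varepsilon_k(t-s)\qquad\text{for }t-s\ge1.$$

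**(ii)** *A subsequence of $(u_k)$ converges uniformly to a weak KAM solution $u$ of $L$.*

**(iii)** *If, along this subsequence, $z_k\in\tilde{\mathcal I}(L_k,u_k)$ and $z_k\to z$, then $z\in\tilde{\mathcal I}(L,u)$.*

*Proof.* (i) Let $C$ bound all the $L_k$ on $\{|v|\le\operatorname{diam}M\}$. By comparison with a geodesic, an $L_k$-minimizer on a unit interval has action at most $C$. By (U1), $l_0(|\dot\gamma|)\le C$ at some time. This bounds the speed at that time, and (U2) then bounds it on the whole interval. The same argument applies to $L$, since $L\ge l_0(|v|)$ and its flow is complete. This gives $R$.

Testing each action on a minimizer of the other gives $|A_{L_k}-A_L|\le\varepsilon_k(t-s)$. Dividing by $t-s$ and letting $t\to\infty$ gives $|\alpha(L_k)-\alpha(L)|\le\varepsilon_k$. The estimate follows.

(ii) By (i), the continuous functions $a_{L_k}(0,q;t,r)$ converge uniformly on $M\times[1,2]\times M$. They are therefore uniformly bounded and equicontinuous. By (1) with $s=0$ and $t\in[1,2]$, so are the $u_k$. Ascoli's theorem gives a convergent subsequence, and (1) passes to the limit whenever $t-s\ge1$.

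(iii) Write $z_k=(t_k,\gamma_k(t_k),\dot\gamma_k(t_k))$, where $t_k\to t$ in $\mathbb R$ and $\gamma_k$ is calibrated for $(L_k,u_k)$. By (U3) and Taylor's formula, $L_k\to L$ in $C^1$ on compact sets. Since $|\dot\gamma_k|\le R$, the momenta $p_k=\partial_vL_k(s,\gamma_k,\dot\gamma_k)$ are uniformly bounded. So are their derivatives $\dot p_k=\partial_qL_k(s,\gamma_k,\dot\gamma_k)$, read in a finite cover by compact coordinate patches.

By Ascoli's theorem, a subsequence of $(\gamma_k,p_k)$ converges locally uniformly. We have $\partial_vL(s,\gamma_k,\dot\gamma_k)=p_k+o(1)$ uniformly in $s$. Inverting the Legendre transform of $L$ therefore shows that $\gamma_k$ converges in $C^1_{\rm loc}$ to a curve $\gamma$. Equality in (2) passes to the limit, so $\gamma$ is calibrated for $(L,u)$. Finally, $z=(t,\gamma(t),\dot\gamma(t))$. ∎

## 4. Proof of the theorem

**(a)** After passing to a subsequence, we may assume that $z_k\to z$, and that $u_k\to u$ as in Lemma 4. Let $e_k,b_k$ be associated with $(L_k,u_k)$, and $e,b$ with $(L,u)$. Lemma 1 gives $b_k(\pi z_k)=0$. By Lemmas 2 and 4(i),
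$$b(\pi z_k)\ \le\ \|e_k-e\|\ \le\ 2\varepsilon_k+2\|u_k-u\|\ \longrightarrow\ 0.\tag{4}$$
Since $b$ is continuous, $b(\pi z)=0$. By Lemma 3, $\pi z$ is chain recurrent in $\mathcal I(L,u)$.

Since $z_k\in\tilde{\mathcal A}(L_k)\subset\tilde{\mathcal I}(L_k,u_k)$, Lemma 4(iii) gives $z\in\tilde{\mathcal I}(L,u)$. By the conjugacy in (F3), $z$ is chain recurrent in $\tilde{\mathcal I}(L,u)$, and so in the larger set $\tilde{\mathcal N}(L)$.

If $\tilde{\mathcal A}(L_k)$ has a Hausdorff limit, each point of it is the limit of a full sequence $z_k\in\tilde{\mathcal A}(L_k)$. One subsequence $u_k\to u$ then serves for all these points.

**(b)** Suppose that an open set $U\supset\tilde{\mathcal A}(L)$ misses a point $z_k\in\tilde{\mathcal A}(L_k)$ for infinitely many $k$. These points lie in the compact set $\{|v|\le R\}$, so they accumulate at some $z\notin U$.

By (a), $z$ is chain recurrent in some $\tilde{\mathcal I}(L,u)$. The coincidence hypothesis with $x=y=\pi z$ gives $h_L(\pi z,\pi z)=0$, so $\pi z\in\mathcal A(L)$. The map $\pi$ is injective on $\tilde{\mathcal I}(L,u)$, which contains both $z$ and $\tilde{\mathcal A}(L)$. Hence $z\in\tilde{\mathcal A}(L)\subset U$, a contradiction. ∎

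**Remark.** Condition (U3) is used only in Lemma 4(iii), to identify the limiting velocity. There it can be replaced by $C^1$ convergence on compact sets. Estimate (4) does not use it. Hence the statements corresponding to (a) and (b) for the projected sets $\mathcal A(L_k)$, $\mathcal A(L)$ and $\mathcal I(L,u)$ hold without (U3).
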